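\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}\newcommand{\ii}{\mathbf i}\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\wt}{\widetilde}\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}
\title{The Fourier Coefficients of a Metaplectic Eisenstein Distribution on the Double Cover of a Chevalley Group over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the constant term, at every cusp, of a minimal parabolic Eisenstein distribution of level four on the double cover of any simple, simply connected Chevalley group over $\Q$. We also evaluate the factor at the ramified prime $2$ in every other Fourier coefficient. For $\mathrm{SL}(r+1)$ the non-degenerate factor is a sum over Gelfand--Tsetlin patterns. This answers a question of Karasiewicz, who treated $\mathrm{SL}(3)$.
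\end{abstract}
\maketitle

\section{Introduction}

Kazhdan--Patterson \cite{KP} developed the theory of Eisenstein series on covers of $\mathrm{GL}(r+1)$. Brubaker--Bump--Friedberg--Hoffstein \cite{BBFH} and Brubaker--Bump--Friedberg \cite{BBF} described the non-degenerate Fourier coefficients by attaching products of Gauss sums to Gelfand--Tsetlin patterns, and McNamara \cite{Mc} computed the unramified local factors for general groups. These formulas omit the primes dividing the degree of the cover. For the double cover of $\mathrm{SL}(3)$ over $\Q$, Karasiewicz \cite{K1} included the prime $2$ by evaluating exponential sums over $\Gamma_1(4)$ in Pl\"ucker coordinates. His main theorem gives the constant term at the cusp at infinity. He also asked whether the ramified coefficients can be described combinatorially, as in \cite{BBFH}.

In this paper we treat all Chevalley groups and all cusps. Theorem \ref{constant} shows that the constant term vanishes except at cusps indexed by the elements $v$ of the Weyl group. At such a cusp the real intertwining integral attached to $w$ appears with the coefficient
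\[
\phi(\omega_v\omega_w)\,P_{v,w}(2^{-\lambda_\beta})\prod_{\beta>0,\ w^{-1}\beta<0}\frac{\zeta(\lambda_\beta)}{\zeta_2(\lambda_\beta+1)},\qquad \zeta_2(s)=(1-2^{-s})\zeta(s).
\]
Here $\phi(\omega_v\omega_w)$ is an explicit matrix and $P_{v,w}$ is the polynomial defined in (\ref{P}). Corollary \ref{poles} applies this formula to the poles. Theorem \ref{ramified} gives the factor at $2$ for every character of the unipotent radical and every Bruhat cell. Theorem \ref{GT} answers Karasiewicz's question in every rank. Compared with \cite{BBFH}, the top row of the pattern is shifted by $3\rho$ in place of $\rho$, the Gauss sums lie in a Clifford algebra, and the circled entries contribute traces in a Hecke algebra.

The closest later work is local. For simply laced groups Karasiewicz \cite{K2} split the cover over $\Gamma_1(4)$ and identified the genuine Hecke algebra over $\Q_2$ with an Iwahori--Hecke algebra, building on work of Loke--Savin (see \cite{LS}). Karasiewicz--Takeda \cite{KT} consider general $2$-adic fields, and Takeda--Wood \cite{TW} and Chen--Li \cite{CL} consider symplectic groups. The appearance of a Hecke algebra with parameter $2$ is therefore expected. We obtain the precise intertwining operators directly, by a rank one calculation valid in all types.

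Several ideas come from the linear and tame theories. Expressing intertwining operators in the Hecke algebra goes back to Casselman and Rogawski, and the $P_{v,w}$ are, up to normalization, the coefficients studied by Bump--Nakasuji \cite{BN} and Nakasuji--Naruse \cite{NN}. Our Demazure--Lusztig operators are wild analogs of those in \cite{BBL,PP}. For tame covers, Pusk\'as \cite{Pu} related such operators to patterns, and \cite{BBBG,Na} give combinatorial formulas at Iwahori level.

Our arithmetic group is $\Gamma_1(4)$ in types $A,D,E,G$. In types $B,C,F$ the cover is trivial over the $\mathrm{SL}(2)$ of a short root, and we use the larger group that has level $2$ at the short roots. We do not treat smaller groups or other number fields.

Section \ref{sec2} fixes notation and constructs the splitting. Section \ref{sec3} evaluates the local exponential sums. Section \ref{sec4} unfolds the Eisenstein distribution and assembles the constant term.

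\section{Notation}\label{sec2}

\subsection{The Root System}
Let $\Phi$ be a reduced irreducible root system with simple roots $\alpha_1,\dots,\alpha_r$, Weyl group $W=\langle s_1,\dots,s_r\rangle$, longest element $w_0$, coroot lattice $Y$, and Weyl vector $\rho$. A subscript $j$ stands for $\alpha_j$. Let $Q_\alpha$ be the squared length of $\alpha^\vee$, normalized to be $1$ on short coroots. Put $n_\alpha=2$ if $Q_\alpha$ is odd and $n_\alpha=1$ otherwise. Thus $n_\alpha=1$ only for the short roots in the doubly laced types. As $Q_\alpha\langle\alpha,\beta^\vee\rangle$ is symmetric in $\alpha$ and $\beta$,
\begin{equation}\label{div}
n_\alpha\mid n_\beta\langle\alpha,\beta^\vee\rangle .
\end{equation}
The vectors $n_\alpha\alpha^\vee$ form a root system, whose root lattice we call $Y'$. Let $\Phi_w=\{\beta>0: w^{-1}\beta<0\}$. For a statement $P$, the symbol $\one_P$ is $1$ if $P$ holds and $0$ otherwise.

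\subsection{The Double Cover}
Let $G\supset B=TN$ be the simply connected Chevalley group of type $\Phi$ and its standard Borel subgroup. Let $N^-$ be opposite to $N$, and put $N_w=N\cap w^{-1}N^-w$. Both $N_w(\Z_p)$ and $N_w(\Z)\backslash N_w(\R)$ are given volume one.

For $p\le\infty$, let $\wt G_p$ be the double cover of $G(\Q_p)$ attached to the Hilbert symbol $(\cdot,\cdot)$ \cite{Ma,St}. A tilde denotes a preimage, and a function is genuine if it changes sign under the central element $-1$. The root subgroups $x_\alpha$ and the groups $N,N^-$ lift canonically, and the Chevalley commutator formula holds for the lifts. Put
\[
w_\alpha(a)=x_\alpha(a)x_{-\alpha}(-1/a)x_\alpha(a),\qquad h_\alpha(a)=w_\alpha(a)w_\alpha(-1),\qquad \dot s_j=w_j(-1).
\]
The $\dot s_j$ satisfy the braid relations, so reduced words define representatives $\dot w$. For $t\in\wt T_p$ we have
\begin{gather}
h_\alpha(a)h_\alpha(b)=(a,b)^{Q_\alpha}h_\alpha(ab),\qquad [h_\alpha(a),h_\beta(b)]=(a,b)^{Q_\alpha\langle\alpha,\beta^\vee\rangle},\label{torus}\\
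\dot s_j^{-1}t\dot s_j=t\,h_j(\alpha_j(t)^{-1}),\qquad \dot s_j^{-1}h_\beta(a)\dot s_j=(\pm1,a)^{Q_\beta}h_{s_j\beta}(a).\label{conj}
\end{gather}
Since $h_\alpha(y)h_\alpha(-1/y)=h_\alpha(-1)$, the definition of $w_\alpha(-1/y)$ gives
\begin{equation}\label{bruhat}
w_\alpha(-1)x_\alpha(1/y)=h_\alpha(y)x_\alpha(-1/y)x_{-\alpha}(y).
\end{equation}
For $p=2$ and units $u,u'$, recall that $(2,2)=1$, that $(2,u)=(-1)^{(u^2-1)/8}$, and that $(u,u')=-1$ exactly when $u\equiv u'\equiv3\pmod 4$.

\subsection{Two Algebras}
Let $\wt M$ be generated by $-1$ and the elements $\ii_j=h_j(-1)$. As $(-1,-1)=-1$ at both $2$ and $\infty$, this group and the action of the $\dot s_j$ on it are the same at these two places. Let $\cC$ be the quotient of $\mathbb C[\wt M]$ in which the central element equals the scalar $-1$, and $\ii_j=1$ whenever $n_j=1$. The remaining $\ii_j$ have square $-1$. They anticommute for adjacent nodes and commute otherwise. Put
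\[\omega_j=(1+\ii_j^{-1})/2\in\cC .\]

\begin{lemma}\label{omega}
The $\omega_j$ are invertible and satisfy the braid relations. For $a\in\wt M$ we have $\omega_ja\omega_j^{-1}=\dot s_j^{-1}a\dot s_j$ in $\cC$.
\end{lemma}
\begin{proof}
If $n_j=1$ then $\omega_j=1$, and the last claim follows from (\ref{conj}). If $n_j=2$ then $\omega_j^{-1}=1+\ii_j$ and $a\ii_j=\alpha_j(a)\ii_ja$. Hence $\omega_ja\omega_j^{-1}$ is $a$ or $a\ii_j$ according as $\alpha_j(a)$ is $1$ or $-1$, in agreement with (\ref{conj}). For adjacent nodes with $n_j=n_k=2$, the element $\omega_j\omega_k\omega_j=-(\ii_j+\ii_k)/4$ is symmetric in $j,k$. This gives the relations of length $3$ and $6$. In all other cases either $\omega_j=\omega_k=1$, or the two commute and the relation has even length.
\end{proof}

For a reduced word $w=s_{j_1}\cdots s_{j_l}$ put $\omega_w=\omega_{j_l}\cdots\omega_{j_1}$. Then $\dot wa\dot w^{-1}=\omega_w^{-1}a\omega_w$ in $\cC$.

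Let $\cH$ be the Hecke algebra of $W$, with standard basis $\tau_w$ and $\tau_j^2=\tau_j+2$. Let $\tr(h)$ be the coefficient of the identity in $h$, so that $\tr(\tau_v\tau_w)=2^{\ell(w)}\one_{vw=1}$. The roots $\beta_k=s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$ enumerate $\Phi_w$. Define polynomials $P_{v,w}$ in variables $X_\beta$, $\beta\in\Phi_w$, by
\begin{equation}\label{P}
\frac{(1-X_{\beta_l})\tau_{j_l}+X_{\beta_l}}2\cdots\frac{(1-X_{\beta_1})\tau_{j_1}+X_{\beta_1}}2=\sum_{v\in W}P_{v,w}(X_\beta)\,\tau_v .
\end{equation}
They do not depend on the reduced word, as Proposition \ref{intertwine} will confirm.

\subsection{Gauss Sums}
Let $e_p(x)=\exp(2\pi\sqrt{-1}\{x\}_p)$, where $\{x\}_p$ is the $p$-adic fractional part. Let $\epsilon_j(u)$ be $1$ or $\ii_j^{-1}$ according as $u\equiv1$ or $3\pmod4$. Given an odd integer $b_j$ and $d,k\in\Z$, put
\[
g_j(d,k)=\omega_j^{-1}\int_{\Z_2^\times}(2,u)^{kQ_j}\,\epsilon_j(u)\,e_2(b_ju/2^d)\,d^\times u\in\cC,
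\]
where $\Z_2^\times$ has mass one.

\begin{lemma}\label{gauss}
Let $\xi_j=(\sqrt{-1})^{b_j}\ii_j$ and $\eta_j=(2,b_j)(1+\xi_j)/\sqrt2$. Then
\[
g_j(d,k)=\begin{cases}
1,& n_j\mid k,\ d\le0;\\
-1,& n_j\mid k,\ d=1;\\
\xi_j,& n_j=2,\ k\text{ even},\ d=2;\\
\eta_j,& n_j=2,\ k\text{ odd},\ d=3;\\
0,&\text{otherwise}.\end{cases}
\]
\end{lemma}
\begin{proof}
For $n_j=1$ this is a Ramanujan sum. For $n_j=2$ we have $\omega_j^{-1}\epsilon_j(u)=1+(-1,u)\ii_j$. The integral is then a combination of two classical Gauss sums. Their conductors are $1$ and $4$ if $k$ is even, and both are $8$ if $k$ is odd.
\end{proof}

\subsection{The Splitting}
In $\wt G_2$, let $U_\alpha=x_\alpha(\Z_2)$ for $\alpha>0$ and $U_\alpha=x_\alpha(2n_\alpha\Z_2)$ for $\alpha<0$. Let $T_2^\circ$ be generated by the $h_j(1+2n_j\Z_2)$, and let $K_2$ be generated by $T_2^\circ$ and all the $U_\alpha$. In simply laced types the following result is in \cite{K2}.

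\begin{proposition}\label{split}
The group $T_2^\circ$ is normalized by every $\dot w$ and centralized by every $h_j(u)$, $u\in\Z_2^\times$. For each positive system $\Psi\subset\Phi$ we have $K_2=U_\Psi T_2^\circ U_{-\Psi}$, where $U_\Psi=\prod_{\alpha\in\Psi}U_\alpha$. Moreover $-1\notin K_2$.
\end{proposition}
\begin{proof}
If $u\in1+2n_j\Z_2$ and $u'$ is a unit, then $(u,u')^{Q_j}=1$. By (\ref{torus}) this gives the centralizing claim and shows that $-1\notin T_2^\circ$. By (\ref{div}) and (\ref{conj}), $T_2^\circ$ is normalized by the $\dot s_j$ and contains $h_\alpha(1+2n_\alpha\Z_2)$ for every root $\alpha$.

Let $\beta\ne\pm\alpha$. We claim that each factor $x_\gamma(c\,a^ib^j)$, $\gamma=i\alpha+j\beta$, in the commutator formula for $U_\alpha$ and $U_\beta$ lies in $U_\gamma$. We may suppose that $\gamma<0$ and $\alpha<0$. The claim is then clear unless $i=1$, $n_\alpha=1$ and $n_\gamma=2$. In that case the long root $\gamma$ is the sum of the short roots $\alpha$ and $\beta$, so $c=\pm2$ and the claim holds. Hence $U_\Psi$ is a group, and its factors may be taken in any order.

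Two applications of (\ref{bruhat}) give, with $D=1+ab$,
\[x_{-\alpha}(b)x_\alpha(a)=(b,D)^{Q_\alpha}\,x_\alpha(a/D)\,h_\alpha(1/D)\,x_{-\alpha}(b/D).\]
If $a\in\Z_2$ and $0\neq b\in4\Z_2$, then either $D$ is a square or $b$ has valuation $2$. In both cases $(b,D)=1$. It follows that $U_\alpha T_2^\circ U_{-\alpha}=U_{-\alpha}T_2^\circ U_\alpha$ for every root. So the set $U_\Psi T_2^\circ U_{-\Psi}$ does not change when $\Psi$ crosses a wall, and is independent of $\Psi$. It is therefore stable under left multiplication by all generators of $K_2$, and equals $K_2$. In particular $K_2\cap\wt T_2=T_2^\circ$.
\end{proof}

Let $\Gamma\subset G(\Z)$ consist of the elements lying in the image of $K_2$. It contains $\Gamma_1(4)$, the preimage of $N(\Z/4\Z)$, with equality in types $A,D,E,G$. We have $\Gamma\cap B=M_\Gamma N(\Z)$, where $M_\Gamma$ is generated by the $\alpha_j^\vee(-1)$ with $n_j=1$.

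For odd $p$, the group $K_p$ generated by the $x_\alpha(\Z_p)$ maps isomorphically onto $G(\Z_p)$. Put $T_p^\circ=K_p\cap\wt T_p$. The adelic double cover $\wt G_\A$ splits over $G(\Q)$, by reading a word in the $x_\alpha(a)$, $a\in\Q$, at every place (see \cite{Mo,LS}). The lift of $\gamma\in\Gamma$ is uniquely of the form $\mathbf s(\gamma)k$ with $\mathbf s(\gamma)\in\wt G_\infty$ and $k\in\prod_pK_p$. This defines a splitting $\mathbf s:\Gamma\to\wt G_\infty$.

\subsection{Principal Series}
Let $\phi$ be a finite dimensional representation of $\cC$. In types $A,D,E,G$ this is an arbitrary finite dimensional genuine representation of $\wt M$. Extend $\phi$ to $\wt T_\infty$, trivially on the identity component. For $\lambda\in\operatorname{Hom}(Y,\mathbb C)$ put
\[\lambda_\beta=n_\beta\langle\lambda,\beta^\vee\rangle .\]
Let $V_{\lambda,\phi}$ be the space of smooth vector valued functions on $\wt G_\infty$ such that $f(ntg)=|t|^{\lambda+\rho}\phi(t)f(g)$. We assume that $\operatorname{Re}\langle\lambda,\alpha_j^\vee\rangle>1$ for all $j$. Then
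\[\wt E(g,f)=\sum_{\gamma\in(\Gamma\cap B)\backslash\Gamma}f(\mathbf s(\gamma)g)\]
converges absolutely. The Eisenstein distribution is the functional $f\mapsto\wt E(1,f)$ on $V_{\lambda,\phi}$. A test vector $f'$ of \cite{K1} corresponds to $f(g)=f'(g^{-1}\dot w_0)$, which replaces $\lambda$ by $-w_0\lambda$. Only the first coordinate of $\wt E$ is recorded there.

\section{Exponential Sums}\label{sec3}

\subsection{Preliminaries}
Fix a prime $p$. Let $F_p$ be the genuine function on $\wt G_p$ that equals $1$ on $NK_p$ and vanishes off $\pm NK_p$. Let $\delta$ be its restriction to $\wt T_p$. It is invariant under conjugation by the $\dot w$, and by the $h_j(u)$ with $u$ a unit. On functions on $N\backslash\wt G_p$ define
\[(a\cdot f)(g)=|\rho(a)|f(a^{-1}g)\quad(a\in\wt T_p),\qquad \cI_wf(g)=\int_{N_w(\Q_p)}f(\dot wng)\,dn .\]
The first formula also defines an action on functions on $\wt T_p$. Writing $\cI_j=\cI_{s_j}$, we have
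\begin{equation}\label{semi}
\cI_j(a\cdot f)=(\dot s_j^{-1}a\dot s_j)\cdot\cI_jf,\qquad \cI_w=\cI_{j_l}\cdots\cI_{j_1}\quad\text{for $w=s_{j_1}\cdots s_{j_l}$ reduced}.
\end{equation}
Orbits of unipotent groups on the quasi-affine variety $N\backslash G$ are closed. So if $f$ has compact support modulo $N$, the integrand of $\cI_wf(g)$ has compact support.

For $\mu=\sum\mu_j\alpha_j^\vee\in Y'$ put $z^\mu=\prod h_j(p^{\mu_j})$. By (\ref{div})--(\ref{conj}), this defines a $W$-equivariant homomorphism from $Y'$ to the center of $\wt T_p$. Put $z_\alpha=z^{n_\alpha\alpha^\vee}$. For $\alpha>0$ we expand $(1-z_\alpha)^{-1}$ in powers of $z_\alpha$.

Fix $m=(m_1,\dots,m_r)\in\Z^r$, and let $\theta_p$ be the character of $N(\Q_p)$ with $\theta_p(x_j(a))=e_p(m_ja)$. Let $I=\{j:m_j\neq0\}$, and let $w_I$ be the longest element of $W_I=\langle s_j:j\in I\rangle$. Put
\[\cW f(t)=\int_{N_{w_I}(\Q_p)}f(t\dot w_In)\theta_p(n)\,dn,\qquad t\in\wt T_p .\]
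The map $\cW$ commutes with the action of $\wt T_p$. If $w=uw_I$ with $\ell(w)=\ell(u)+\ell(w_I)$, define
\[\Sigma_p(w,m)=\cW(\cI_uF_p).\]
This is a function on $\wt T_p$ whose values are finite exponential sums. Proposition \ref{unfold} shows that it is the factor at $p$ in the $m$-th Fourier coefficient of the cell $NwB$.

For $p=2$ and $v\in W$, let $f_v$ be the genuine function that equals $1$ on $N\dot vK_2$ and vanishes off $\pm N\dot vK_2$. Proposition \ref{split}, with $\Psi=v^{-1}\Phi^+$, shows that $f_v$ is well defined and left $T_2^\circ$-invariant, and that
\begin{equation}\label{fv}
f_v(t\,\bar n\,\dot v)=\delta(t)\,\one_{\dot v^{-1}\bar n\dot v\in K_2}\qquad(t\in\wt T_2,\ \bar n\in N^-).
\end{equation}
The group $\wt M$ acts through $\cC$ on genuine left $T_2^\circ$-invariant functions. The image of $K_2$ lies in the Iwahori subgroup. So for distinct pairs $(\mu,v)$, the functions in $\cC z^\mu f_v$ have disjoint supports. An integrable series of such functions may therefore be integrated term by term.

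\subsection{Rank One}
\begin{proposition}\label{rankone}
If $p$ is odd, then $\cI_jF_p=\dfrac{1-p^{-1}z_j}{1-z_j}F_p$. If $p=2$ and $\ell(s_jv)>\ell(v)$, then
\[
\cI_jf_v=\frac{\omega_j}2\frac{z_j}{1-z_j}f_v+\frac{\omega_j^2}2f_{s_jv},\qquad
\cI_jf_{s_jv}=\frac{\omega_j}2\frac1{1-z_j}f_{s_jv}+f_v .
\]
\end{proposition}
\begin{proof}
We drop the subscript $j$. By (\ref{bruhat}),
\begin{equation}\label{I}
\cI f(tg)=|\alpha(t)|\int_{\Q_p} f\big(\dot st\dot s^{-1}h(y)x_{-\alpha}(y)g\big)\frac{dy}{|y|^2}.
\end{equation}
By (\ref{conj}), $\delta(\dot st\dot s^{-1}h(y))=\delta(th(1/y))$, and this vanishes unless $|\alpha(t)|=|y|^2$. For $\Omega\subset\Q_p$ put $J_\Omega(t)=\int_\Omega\delta(th(1/y))\,dy$. If $y=p^ku$ with $u$ a unit, then $h(1/y)=(p,u)^{kQ}h(p^{-k})h(1/u)$. When $kQ$ is odd, the sign has mean zero on $\Z_p^\times$, and for $p=2$ it has mean zero on each class modulo $4$. Hence
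\begin{equation}\label{shell}
J_{p^k\Z_p^\times}=\one_{n\mid k}(1-p^{-1})\,z^{k/n}\cdot\delta\quad(p\text{ odd}),\qquad J_{2^k\Z_2^\times}=\one_{n\mid k}\,\frac\omega2\,z^{k/n}\cdot\delta .
\end{equation}
For odd $p$, the range $|y|\ge1$ contributes $\delta(t)$ to $\cI F_p(t)$ and the remaining range contributes $J_{p\Z_p}(t)$. Since $\wt G_p=N\wt T_pK_p$, the first claim follows.

Let $p=2$, and let $P$ be the parabolic subgroup $B\cup BsB$. All functions in the statement are locally constant, right $K_2$-invariant, and supported in $\wt P\dot vK_2$. So it suffices to compare them on a dense subset of $N\backslash\wt P\dot v$.

For the first identity take $g=t\,x_{-\alpha}(c)\dot v$ with $c\ne0$. By (\ref{bruhat}), (\ref{fv}) and (\ref{I}),
\[f_v(g)=\delta(t)\one_{c\in2n\Z_2},\qquad f_{sv}(g)=\delta(th(c)^{-1})\one_{|c|\ge1},\qquad \cI f_v(g)=J_{-c+2n\Z_2}(t).\]
If $c\in2n\Z_2$, we sum (\ref{shell}) over $k\ge n$. If $n=2$ and $c\in2\Z_2^\times$, the domain is $2\Z_2^\times$ and the integral vanishes. If $|c|\ge1$, write $y=-cu$ with $u\in1+2nc^{-1}\Z_2$. Then $(-c,u)^Q=1$ and $h(1/u)\in T_2^\circ$, so the integral is
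\[\frac1{2n}\delta(th(-1/c))=\frac1{2n}\delta(th(c)^{-1}\ii)=\frac1{2n}(\ii^{-1}\cdot f_{sv})(g).\]
As $\ii^{-1}/n=\omega^2$, the identity holds in all three cases.

For the second identity take $g=t\dot s\,x_\alpha(c)\dot v=t\,x_{-\alpha}(-c)\dot s\dot v$. Now
\[f_{sv}(g)=\delta(t)\one_{c\in\Z_2},\qquad f_v(g)=\delta(th(1/c))\one_{1/c\in2n\Z_2},\qquad \cI f_{sv}(g)=J_{c+\Z_2}(t).\]
If $c\in\Z_2$, we sum (\ref{shell}) over $k\ge0$. If $n=2$ and $c\in\frac12\Z_2^\times$, the integral vanishes. If $1/c\in2n\Z_2$, write $y=cu$ with $u\in1+c^{-1}\Z_2$. Then $(c,u)^Q=1$, and the integral is $\delta(th(1/c))$.
\end{proof}

\subsection{Exponential Sum: $\Sigma_p(w,0)$}
Put $\varphi_v=\omega_vf_v$. We identify $A\otimes z^\mu\otimes\tau_v\in\cC\otimes\mathbb C[Y']\otimes\cH$ with the function $Az^\mu\varphi_v$.

\begin{proposition}\label{intertwine}
Let $w\in W$ and put $X_\beta=z_{-w^{-1}\beta}$ for $\beta\in\Phi_w$. Then
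\[
\cI_wF_p=\prod_{\beta\in\Phi_w}\frac{1-p^{-1}X_\beta}{1-X_\beta}F_p\quad(p\text{ odd}),\qquad
\cI_wF_2=\omega_w\sum_{v\in W}\frac{P_{v,w}(X_\beta)}{\prod_{\beta\in\Phi_w}(1-X_\beta)}\,\varphi_v .
\]
\end{proposition}
\begin{proof}
Let $p=2$. By Lemma \ref{omega} and (\ref{semi}), $\omega_j^{-1}\cI_j$ commutes with $\cC$. If $\ell(s_jv)>\ell(v)$, then $\omega_{s_jv}=\omega_v\omega_j$, $\tau_j\tau_v=\tau_{s_jv}$, and $\tau_j\tau_{s_jv}=\tau_{s_jv}+2\tau_v$. So Proposition \ref{rankone} says that
\begin{equation}\label{hecke}
2\omega_j^{-1}\cI_j(Az^\mu h)=Az^{s_j\mu}\Big(\tau_j+\frac{z_j}{1-z_j}\Big)h\qquad(h\in\cH).
\end{equation}
Iterate along a reduced word, noting that $s_{j_l}\cdots s_{j_{k+1}}\alpha_{j_k}=-w^{-1}\beta_k$. For odd $p$ the same iteration gives the usual Gindikin--Karpelevich formula.
\end{proof}

\subsection{Exponential Sum: $\Sigma_2(w,m)$}
Let $p=2$. For $j\in I$ define $j^*\in I$ by $\alpha_{j^*}=-w_I\alpha_j$, and write
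\[m_{j^*}=2^{\nu_j}b_j\quad(b_j\text{ odd}),\qquad \nu_j(\mu)=\nu_j+\langle\alpha_j,\mu\rangle\quad(\mu\in Y).\]
As $(2,2)=1$, the map $\mu\mapsto2^\mu=\prod h_j(2^{\mu_j})$ is a $W$-equivariant homomorphism on all of $Y$. Let $[\mu]$ be the function $t\mapsto|\rho(2^\mu)|\,\delta(t\,2^{-\mu})$. For $j\in I$ define a left $\cC$-linear operator on $\bigoplus_{\mu\in Y}\cC[\mu]$ by
\begin{equation}\label{DL}
\cT_j[\mu]=\sum_{k\in\Z}\Big(g_j\big(k-\nu_j(\mu),k\big)-\one_{k<0,\ n_j\mid k}\Big)[\mu-k\alpha_j^\vee].
\end{equation}
The sum is finite by Lemma \ref{gauss}.

\begin{theorem}\label{ramified}
The operators $\cT_j$, $j\in I$, satisfy the braid relations and $\cT_j^2=\cT_j+2$. Let $\cT_v$, $v\in W_I$, be their products along reduced words. If $w=uw_I$ with $\ell(w)=\ell(u)+\ell(w_I)$, and $X_\beta=z_{-u^{-1}\beta}$, then
\[
\Sigma_2(w,m)=\omega_u\omega_{w_I}\sum_{v\in W_I}\frac{P_{v,u}(X_\beta)}{\prod_{\beta\in\Phi_u}(1-X_\beta)}\;\cT_{w_Iv^{-1}}^{-1}[0].
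\]
In particular, if no $m_j$ is zero and $w_0=s_{j_1}\cdots s_{j_l}$ is reduced, then
\[\Sigma_2(w_0,m)=2^{-l}\omega_{w_0}(\cT_{j_l}-1)\cdots(\cT_{j_1}-1)[0].\]
\end{theorem}
\begin{proof}
Put $L_j=2\omega_j^{-1}\cI_j-z_j/(1-z_j)$. By (\ref{hecke}),
\[L_j(z^\mu h)=z^{s_j\mu}\tau_jh+\frac{z^\mu-z^{s_j\mu}}{1-z_j^{-1}}h .\]
This is left multiplication by $\tau_j$ in the Bernstein presentation of the affine Hecke algebra $\mathbb C[Y']\otimes\cH$ \cite[\S3]{Lu}. So the $L_j$ satisfy the relations of $\cH$. We claim that
\begin{equation}\label{claim}
\cW L_jf=\cT_j\cW f\qquad(j\in I,\ f\in\cC\otimes\mathbb C[Y']\otimes\cH).
\end{equation}

We first arrange absolute convergence, as in \cite{CS}. Only the restriction of $f$ to the Levi subgroup attached to $I$ matters. For a compact open subgroup $N'\subset N_{w_I}(\Q_2)$, let $\Pi f(g)$ be the average of $f(gn)\theta_2(n)$ over $N'$. Then $\cW\Pi=\cW$, and $\Pi$ commutes with $\cI_j$ and $\wt T_2$. On each non-open Bruhat cell of the Levi subgroup, $\theta_2$ is nontrivial on the stabilizer of a point. By exactness of twisted coinvariants, the compactly supported functions on the union of these cells have zero twisted coinvariants. So for large $N'$ both $\Pi f$ and $\Pi L_jf$ are supported in the open cell. They are then compactly supported as functions of $(t,n)$ in the coordinates $t\dot w_In$. We replace $f$ by $\Pi f$, which justifies the interchanges below.

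We have $x_{-\alpha_j}(y)\dot w_I=\dot w_Ix_{j^*}(-y)$. This holds because $\dot v$ conjugates $x_k(a)$ to $x_j(a)$ whenever $v\alpha_k=\alpha_j$ \cite[9.3.5]{Sp}. So (\ref{I}) gives
\[\cW\cI_jf(t)=|\alpha_j(t)|\int\cW f\big(\dot s_jt\dot s_j^{-1}h_j(y)\big)e_2(m_{j^*}y)\frac{dy}{|y|^2}.\]
The function $\cW f$ is a finite sum of terms $A[\mu]$. After multiplying by $\omega_j^{-1}$ the right side is $\cC$-linear in $\cW f$, so we may evaluate it on $[\mu]$. Put $y=2^{\langle\alpha_j,\mu\rangle-k}a$ with $a$ a unit, and $\mu'=\mu-k\alpha_j^\vee$. By (\ref{torus}) and (\ref{conj}),
\[\delta\big(\dot s_jt\dot s_j^{-1}h_j(y)2^{-\mu}\big)=\delta\big(t\,h_j(1/y)2^{-s_j\mu}\big)=(2,a)^{kQ_j}\,\delta\big(\epsilon_j(a)^{-1}t\,2^{-\mu'}\big).\]
On the support, $|\alpha_j(t)\rho(2^\mu)/y|=|\rho(2^{\mu'})|$. For each $k$ the set of such $y$ has mass $\frac12$ for $dy/|y|$. Thus $2\omega_j^{-1}\cI_j$ corresponds to
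\[[\mu]\mapsto\sum_kg_j(k-\nu_j(\mu),k)[\mu-k\alpha_j^\vee].\]
Subtracting $\frac{z_j}{1-z_j}[\mu]$ gives (\ref{DL}) and proves (\ref{claim}).

By (\ref{fv}), $\cW f_{w_I}=[0]$. So the image of $\cW$ contains $[\mu']$ for all $\mu'\in Y'$, and the $\cT_j$ satisfy the Hecke relations on these vectors. Given $\mu\in Y$, choose $\mu'\in Y'$ with $\nu_j':=\nu_j(\mu-\mu')\ge0$ for all $j\in I$. Translation by $\mu'-\mu$ intertwines the operators for $(\nu_j,b_j)$ with those for $(\nu'_j,b_j)$ and takes $[\mu]$ to $[\mu']$. Hence the relations hold on every $[\mu]$.

For $v\in W_I$ we have $\tau_{w_I}=\tau_{w_Iv^{-1}}\tau_v$, so (\ref{claim}) gives $\cW\varphi_v=\omega_{w_I}\cT_{w_Iv^{-1}}^{-1}[0]$. For $v\notin W_I$ the function $f_v$ vanishes on the Levi subgroup, by the Iwahori--Iwasawa decomposition. Now apply $\cW$ to the formula for $\cI_uF_2$ in Proposition \ref{intertwine}. The last assertion uses $\cT_j^{-1}=(\cT_j-1)/2$.
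\end{proof}

\subsection{Gelfand--Tsetlin Patterns}
Let $G=\mathrm{SL}(r+1)$ and suppose that no $m_j$ is zero. We consider strict Gelfand--Tsetlin patterns $\mathfrak T=(a_{l,i})$, where $0\le l\le r$ and $1\le i\le r+1-l$. Thus the rows are strictly decreasing sequences of integers and $a_{l-1,i}\ge a_{l,i}\ge a_{l-1,i+1}$. The top row is fixed by
\[a_{0,i}-a_{0,i+1}=\nu_i+3,\qquad a_{0,r+1}=0 .\]
For $l,i\ge1$ put
\[k_{l,i}=\sum_{j\le i}(a_{l-1,j}-a_{l,j}),\qquad d_{l,i}=3-(a_{l,i}-a_{l-1,i+1}).\]
Each row $l\ge1$ also gets a position $(l,0)$, with $k_{l,0}=d_{l,0}=0$. A position $(l,i)$ with $0\le i\le r-l$ is \emph{circled} if $k_{l,i}=k_{l,i+1}$. Let $C$ be the set of circled positions. The pattern is \emph{admissible} if $k_{l,i}$ is even on $C$.

For $S\subset C$ put $\gamma^S_{l,0}=1$, and for $i\ge1$ put
\[
\gamma^S_{l,i}=\begin{cases}
g_i(d_{l,i},k_{l,i}),&(l,i-1)\notin S;\\
-1,&(l,i-1)\in S,\ (l,i-2)\notin S,\ d_{l,i-1}=d_{l,i}=2;\\
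1,&\text{otherwise.}\end{cases}
\]
The weight of $\mathfrak T$ is
\[
\mathcal G(\mathfrak T)=\sum_{R\subset S\subset C}(-1)^{|S\setminus R|}\ \tr\Big(\prod_{(l,i)\in R}\tau_{l+i}\Big)\prod_{(l,i)\notin R}\gamma^S_{l,i}\ \in\cC .
\]
Both products are ordered by increasing $l\geq1$. Within a row, $i$ decreases in the first product and increases in the second. When nothing is circled, $\mathcal G(\mathfrak T)$ is the product of the Gauss sums $g_i(d_{l,i},k_{l,i})$.

\begin{theorem}\label{GT}
With the sum taken over the admissible strict patterns having the above top row,
\[\Sigma_2(w_0,m)=2^{-r(r+1)/2}\,\omega_{w_0}\sum_{\mathfrak T}\mathcal G(\mathfrak T)\Big[-\sum_{l,i\ge1}k_{l,i}\alpha_i^\vee\Big].\]
\end{theorem}

We prove this one row at a time. Let $\cH$ act through the $\cT_j$, and let $\cH_n$ be generated by $\tau_1,\dots,\tau_n$. It is a free left $\cH_{n-1}$-module on the elements $D_j=\tau_n\cdots\tau_j$, $1\le j\le n+1$. Let $\pi_n(h)\in\cH_{n-1}$ be the coefficient of $D_1$ in $h$. We use three elementary facts:
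\begin{enumerate}
\item[(a)] $D_j\tau_{i+1}=\tau_iD_j$ for $j\le i<n$;
\item[(b)] $\pi_n(h\tau_{i+1})=\pi_n(h)\tau_i$ for $1\le i<n$;
\item[(c)] $\pi_n$ kills any word in $\tau_1,\dots,\tau_n$ that omits a generator.
\end{enumerate}
Fact (a) is the braid relation. Facts (b) and (c) follow because the coset $\langle s_1,\dots,s_{n-1}\rangle s_n\cdots s_1$ equals $s_n\cdots s_1\langle s_2,\dots,s_n\rangle$ and meets no proper standard parabolic subgroup of $\langle s_1,\dots,s_n\rangle$.

Suppose that $\nu_i(\mu)\ge-2$ for $i\le n$. For $0=\kappa_0\le\kappa_1\le\dots\le\kappa_n$ put
\[\mu_\kappa=\mu-\sum\kappa_i\alpha_i^\vee,\qquad d_0=0,\qquad d_i=\kappa_i-\kappa_{i-1}-\nu_i(\mu),\qquad C_\kappa=\{i:\kappa_i=\kappa_{i+1}\}.\]
Call $\kappa$ admissible if $d_i\le3$ for all $i$, and if $\kappa_i$ is even and $d_i\le2$ for $i\in C_\kappa$. For $S\subset C_\kappa$ define $\gamma_i^S$ as for a row of a pattern.

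\begin{lemma}\label{row}
For $h\in\cH_n$,
\[h[\mu]=\sum_{\kappa\text{ admissible}}\ \sum_{R\subset S\subset C_\kappa}(-1)^{|S\setminus R|}\Big(\prod_{i\notin R}\gamma_i^S\Big)\,\pi_n\Big(h\prod_{i\in R}\tau_{i+1}\Big)[\mu_\kappa],\]
where the $\gamma^S_i$ are in increasing order and the $\tau_{i+1}$ are in decreasing order.
\end{lemma}
\begin{proof}
Both sides are left $\cH_{n-1}$-linear in $h$, so take $h=D_j$. When $\nu_i(\cdot)\ge-2$, the terms of (\ref{DL}) with $k<0$ vanish. Hence, with $k_i=0$ for $i<j$,
\begin{equation}\label{expand}
D_j[\mu]=\sum_{k_j,\dots,k_n\ge0}\ \prod_{i=j}^ng_i\big(k_i-k_{i-1}-\nu_i(\mu),k_i\big)\Big[\mu-\sum k_i\alpha_i^\vee\Big].
\end{equation}
Put $\kappa_i=\min(k_i,\dots,k_n)$, $c_i=k_i-\kappa_i$, and $S=\{i:c_i>0\}$. Then $\kappa_{j-1}=0$ and $S\subset C_\kappa\cap[j,n]$. Given such $\kappa$ and $S$, the $c_i$ with $i\in S$ are arbitrary positive integers. The $i$-th factor in (\ref{expand}) is
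\begin{equation}\label{factor}
g_i(d_i+c_i-c_{i-1},\ \kappa_i+c_i).
\end{equation}

\emph{Step 1: a nonzero term has $\kappa$ admissible.} For $i<j$ the conditions hold since $\kappa_i=0$ and $d_i\le 2$. Let $i\ge j$. If $i\in C_\kappa$, let $b>i$ be maximal with $\kappa_b=\kappa_i$. Then $k_b=\kappa_i\le k_{b-1}$, so the first argument of $g_b$ is at most $2$. By Lemma \ref{gauss}, $\kappa_i$ is even. If $d_i\ge3$, then $\kappa_i>\kappa_{i-1}$, so $c_{i-1}=0$. Lemma \ref{gauss} then forces $d_i=3$, $c_i=0$ and $\kappa_i$ odd, whence $i\notin C_\kappa$.

\emph{Step 2: the sum for fixed admissible $\kappa$ and fixed $S$.} We first check that
\begin{equation}\label{gam}
g_i(d_i-c_{i-1},\kappa_i)=\gamma_i^S
\end{equation}
whenever the factors (\ref{factor}) of index less than $i$ are nonzero. If $i-1\notin S$, this is the definition. If $i-1\in S$, then $\kappa_i=\kappa_{i-1}$ is even, $d_{i-1},d_i\le2$, and $c_{i-1}\ge1$. So the left side is $-1$ if $d_i=2$ and $c_{i-1}=1$, and is $1$ otherwise. Since the factor of index $i-1$ is nonzero, Lemma \ref{gauss} shows that $c_{i-1}=1$ if and only if $d_{i-1}-c_{i-2}=2$. This is equivalent to $d_{i-1}=2$ and $i-2\notin S$, which proves (\ref{gam}).

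Now start from $[\mu_\kappa]$ and perform the following operations for $i=j,\dots,n$. If $i\notin S$, multiply all coefficients on the right by $\gamma_i^S$. If $i\in S$, apply $\cT_i$ minus this right multiplication. For $i\in S$ we have
\[\nu_i\Big(\mu_\kappa-\sum_{b<i}c_b\alpha_b^\vee\Big)=c_{i-1}-d_i\ge-2,\]
and $\kappa_i$ is even. So $\cT_i$ produces the factors (\ref{factor}) for all $c_i\ge0$, and by (\ref{gam}) the subtraction removes $c_i=0$. By induction, the result is the part of (\ref{expand}) belonging to $(\kappa,S)$.

Right multiplication by $\gamma^S_i$ commutes with $\cT_b$ for $b\le i-2$, and $\gamma^S_i$ is a scalar if $i-1\in S$. Hence this part equals
\begin{equation}\label{part}
\sum_{R\subset S}(-1)^{|S\setminus R|}\Big(\prod_{i\ge j,\ i\notin R}\gamma^S_i\Big)\Big(\prod_{i\in R}\tau_i\Big)[\mu_\kappa],
\end{equation}
with the $\tau_i$ in decreasing order.

\emph{Step 3: comparison.} Consider the right side of the lemma for $h=D_j$. By (c), only terms with $\{0,\dots,j-2\}\subset R$ survive. For these, $\kappa_{j-1}=0$ and $\gamma^S_{j-1}=1$. If $j-1\in S$, pair the terms with $j-1\in R$ and $j-1\notin R$. This produces the factor $\tau_j-1$. Since $D_j(\tau_j-1)=2D_{j+1}$, facts (a) and (c) show that each pair contributes zero. By (a), the terms with $j-1\notin S$ are exactly those of (\ref{part}), for the sets $S\cap[j,n]$ and $R\cap[j,n]$.
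\end{proof}

\begin{proof}[Proof of Theorem \ref{GT}]
For $1\le i<n$ we have $\nu_i(\mu_\kappa)=\kappa_{i+1}-\kappa_i-d_i$, which is at least $-2$ when $\kappa$ is admissible. We may therefore apply Lemma \ref{row} for $n=r,r-1,\dots,1$, starting from $\tau_{w_0}^{-1}[0]$.

A row with consecutive differences $\nu_i(\mu)+3$ and a choice of $\kappa$ determine a next row, with differences $\nu_i(\mu_\kappa)+3$. Interlacing means that $\kappa_i\ge\kappa_{i-1}$ and $d_i\le3$. Strictness means that $d_i\le2$ on $C_\kappa$. So the successive choices of $\kappa$ correspond to the admissible strict patterns.

By (b), the scalar attached to $R$ is $\pi_1\cdots\pi_r(\tau_{w_0}^{-1}h_R)$, where $h_R=\prod_{(l,i)\in R}\tau_{l+i}$. The map $\pi_1\cdots\pi_r$ extracts the coefficient of $\tau_{w_0}$, so this scalar is $2^{-\ell(w_0)}\tr(h_R)$. Finally, $\Sigma_2(w_0,m)=\omega_{w_0}\tau_{w_0}^{-1}[0]$ by Theorem \ref{ramified}.
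\end{proof}

For example, let $r=2$ and let $m_1,m_2$ be odd. Write $[a,b]$ for $[-a\alpha_1^\vee-b\alpha_2^\vee]$. Theorems \ref{ramified} and \ref{GT} both give
\[8\,\omega_{w_0}^{-1}\Sigma_2(w_0,m)=2[2,2]-(1+\xi_1+\xi_2)[4,4]-\xi_2\eta_1[5,4]-\xi_1\eta_2[4,5].\]

\section{Metaplectic Eisenstein Distribution}\label{sec4}

For $f\in V_{\lambda,\phi}$ and $g\in\wt G_\A$ put
\[F(g)=f(g_\infty)\prod_pF_p(g_p),\qquad \mathbf E(g)=\sum_{\gamma\in M_\Gamma N(\Q)\backslash G(\Q)}F(\gamma g).\]
If $g\in\wt G_\infty$, strong approximation for $N$ shows that only $\gamma\in N(\Q)\Gamma$ contribute. Thus $\mathbf E(g)=\wt E(g,f)$, and the Fourier coefficients may be computed over $N(\Q)\backslash N(\A)$.

\subsection{Bruhat Cell: $NwB$}
Let $\psi_m$ be the character of $N(\R)$ with $\psi_m(x_j(a))=\exp(2\pi\sqrt{-1}\,m_ja)$. We write each $t\in T(\Q)$ as a word in the $h_j(a)$, $a\in\Q^\times$, and read this word at every place.

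\begin{proposition}\label{unfold}
We have
\[\int_{N(\Z)\backslash N(\R)}\wt E(ng,f)\overline{\psi_m(n)}\,dn=\sum_w\mathcal D_w(m,\lambda)\int_{N_w(\R)}f(\dot wng)\overline{\psi_m(n)}\,dn .\]
Here $w=uw_I$ runs over the elements with $\ell(w)=\ell(u)+\ell(w_I)$, and
\[\mathcal D_w(m,\lambda)=\sum_{t\in T(\Q)/M_\Gamma}|t|_\infty^{u^{-1}\lambda+\rho}\,\phi(\dot ut\dot u^{-1})\prod_p\Sigma_p(w,m)(t).\]
The subseries over $t\in T(\Z[\frac12])$ is obtained from $\Sigma_2(w,m)$ by the substitution
\begin{equation}\label{subs}
A[\mu]\mapsto2^{\langle\lambda,u\mu\rangle}\phi(\omega_u^{-1}A\,\omega_u).
\end{equation}
\end{proposition}
\begin{proof}
The character $\theta=\overline{\psi_m}\prod_p\theta_p$ is trivial on $N(\Q)$. Unfolding the part of $\mathbf E$ that comes from $NwB$ gives
\[\sum_{t\in T(\Q)/M_\Gamma}\int_{(N\cap w^{-1}Nw)(\Q)\backslash N(\A)}F(t\dot wng)\theta(n)\,dn .\]
This vanishes unless $\theta$ is trivial on $N\cap w^{-1}Nw$. That condition says that $w\alpha_j<0$ for all $j\in I$, or equivalently that $w=uw_I$ with lengths adding. In this case $\theta$ is trivial on $\dot w_I^{-1}N_u\dot w_I$. After reindexing $t$ and using the product formula, the contribution is
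\[\sum_t\int_{N_{w_I}(\A)}\int_{N_u(\A)}F(\dot u\,n'\,t\,\dot w_I\,ng)\theta(n)\,dn'\,dn .\]
The factor at $p$ is $\Sigma_p(w,m)(t)$. At infinity, moving $t$ to the left produces $|t|^{u^{-1}\lambda+\rho}\phi(\dot ut\dot u^{-1})$.

Now let $t=a2^\mu$ with $a$ a word in the $\ii_j$. For odd $p$ we have $t\in K_p$, and $\Sigma_p(w,m)(t)=1$ because $N^-\cap\pm NK_p=N^-(\Z_p)$. The value of $a[\mu]$ at $t$ is $2^{-\langle\rho,\mu\rangle}$, which cancels $|t|_\infty^\rho$. Lemma \ref{omega} then gives (\ref{subs}).
\end{proof}

Theorem \ref{ramified} evaluates the factor at $2$. For odd $p$, Proposition \ref{intertwine} reduces $\Sigma_p(w,m)$ to $\cW F_p$. This is the spherical Whittaker integral on a tame cover of a Levi subgroup, the subject of \cite{Mc,PP}, and we do not recompute it.

\subsection{Constant Term}
For $\sigma\in G(\Z)$ choose a lift $\sigma_\infty\in\wt G_\infty$, taking $\dot v$ itself when $\sigma=\dot v$. The function $g\mapsto\wt E(\sigma_\infty^{-1}g,f)$ is left invariant under a subgroup $N_\sigma$ of finite index in $N(\Z)$. The constant term $\wt E_\sigma(g,f)$ at the cusp $\sigma$ is the average of $\wt E(\sigma_\infty^{-1}ng,f)$ over $n\in N_\sigma\backslash N(\R)$. The cusps are indexed by $B(\Z)\backslash G(\Z)/\Gamma$.

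\begin{theorem}\label{constant}
Let $G$ be a simple, simply connected Chevalley group and let $f\in V_{\lambda,\phi}$. Then $\wt E_\sigma=0$ unless $\sigma\in B(\Z)\dot v\Gamma$ for some $v\in W$. For $v\in W$,
\[
\wt E_{\dot v}(g,f)=\sum_{w\in W}P_{v,w}(2^{-\lambda_\beta})\Bigg(\prod_{\beta\in\Phi_w}\frac{\zeta(\lambda_\beta)}{\zeta_2(\lambda_\beta+1)}\Bigg)\phi(\omega_v\omega_w)\int_{N_w(\R)}f(\dot wng)\,dn .
\]
\end{theorem}
\begin{proof}
Write the adelic lift of $\sigma$ as $\sigma_\infty\sigma_2k$ with $k\in\prod_{p\ne2}K_p$. Then $\wt E(\sigma_\infty^{-1}g,f)=\mathbf E(g\sigma_2)$. We unfold as in Proposition \ref{unfold}, with $m=0$. The coefficient of the integral over $N_w(\R)$ is
\begin{equation}\label{euler}
\sum_{t\in T(\Q)/M_\Gamma}|t|_\infty^{w^{-1}\lambda+\rho}\phi(\dot wt\dot w^{-1})\;\cI_wF_2(t\sigma_2)\prod_{p\ne2}\cI_wF_p(t).
\end{equation}
By Proposition \ref{intertwine}, this vanishes unless $\sigma_2\in\wt B\dot vK_2$ for some $v$. The image of $K_2$ contains the principal congruence subgroup of level $4$, and $B(\Z)$ surjects onto $B(\Z/4\Z)$. So this condition is equivalent to $\sigma\in B(\Z)\dot v\Gamma$.

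Let $\sigma=\dot v$. Proposition \ref{intertwine} gives
\[\cI_wF_2(t\dot v)=\Big(\omega_w\omega_v\frac{P_{v,w}(X_\beta)}{\prod(1-X_\beta)}\cdot\delta\Big)(t).\]
It also shows that $t$ contributes to (\ref{euler}) only if its valuation at every prime lies in $Y'$. Such a $t$ is the product of an element of $T(\Z)$ and elements $\prod_jh_j(p^{\mu_j})$ with $\mu\in Y'$, one for each $p$. The element attached to $p$ lies in the identity component at infinity. It lies in $T_q^\circ$ for every prime $q\ne p$, including $q=2$, because $p^{n_j}\equiv1\pmod{2n_j}$ for odd $p$.

Hence (\ref{euler}) is an Euler product. As in (\ref{subs}), the factor at $p$ is obtained by replacing $z^\mu$ with $p^{\langle\lambda,w\mu\rangle}$, that is, $X_\beta$ with $p^{-\lambda_\beta}$. At $p=2$ we also replace $\omega_w\omega_v$ with $\phi(\omega_v\omega_w)$. The odd primes give $\prod_\beta\zeta_2(\lambda_\beta)/\zeta_2(\lambda_\beta+1)$, and the denominators $1-2^{-\lambda_\beta}$ complete each $\zeta_2(\lambda_\beta)$ to $\zeta(\lambda_\beta)$.
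\end{proof}

For $\mathrm{SL}(3)$ put $x=2^{-\lambda_{\alpha_1}}$ and $y=2^{-\lambda_{\alpha_2}}$. At the cusp $v=1$, the factor for the big cell is
\[\omega_{w_0}P_{1,w_0}=-\frac{\ii_1+\ii_2}{16}\,xy\Big(1-x-y+\frac32xy\Big).\]
This recovers the ramified factor in the constant term formula of \cite{K1}.

Finally, let $f_\lambda\in V_{\lambda,\phi}$ be a family whose restriction to the maximal compact subgroup $\wt K_\infty$ is $\wt K_\infty$-finite and independent of $\lambda$. Then $\mathbf E$ continues meromorphically in $\lambda$, and its singularities are those of its constant term along $N$ \cite[IV.1.8--9]{MW}.

\begin{corollary}\label{poles}
The function $\prod_{\beta>0}(\lambda_\beta-1)\,\wt E(g,f_\lambda)$ is holomorphic on the region where all $\operatorname{Re}\lambda_{\alpha_j}>0$. Let $\lambda^0$ be the point where all $\lambda_{\alpha_j}=1$. The constant term at $\dot v$ of $\lim_{\lambda\to\lambda^0}\prod_j(\lambda_{\alpha_j}-1)\wt E(g,f_\lambda)$ is
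\[c\,\phi(\omega_v\omega_{w_0})\int_{N(\R)}f_{\lambda^0}(\dot w_0ng)\,dn,\]
where $c>0$ depends only on $\Phi$.
\end{corollary}
\begin{proof}
In this region the real intertwining integrals converge and $\zeta_2(\lambda_\beta+1)\ne0$. So the first claim follows from Theorem \ref{constant}. The number $\lambda^0_\beta$ is the height of $n_\beta\beta^\vee$, which is $1$ only for simple $\beta$. Hence only $w=w_0$ survives in the limit.

For each $j$ there is a reduced word for $w_0$ beginning with $s_j$. For this word the last factor of (\ref{P}) at $\lambda^0$ is $(\tau_j+1)/4$. So right multiplication by each $\tau_j$ doubles the product (\ref{P}), which must then be a multiple of $\sum_v\tau_v$. Comparing coefficients of $\tau_{w_0}$ gives $P_{v,w_0}=\prod_{\beta>0}\frac12(1-2^{-\lambda^0_\beta})$ for every $v$. This number and the remaining zeta values are positive.
\end{proof}

\end{document}
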